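\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\IK}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\sr}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{crit}[theo]{Criterion}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title[Smooth rational curves on K3 surfaces]
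{Miyaoka's bound for smooth rational curves on K3 surfaces: all degrees, and characteristics 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all $d,h\geq 2$, not both odd, we construct K3 surfaces of degree $2h$ with at least 24 smooth rational curves of degree $d$ in every characteristic other than $2$. In characteristic $2$ such surfaces exist for all $h\geq 2$ and $d\geq 4$, but not always for $d=2,3$. In characteristics $2$ and $3$ we determine the exact maximal number of these curves for all $d\geq 2$ and $h>930d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Lines, conics and other smooth rational curves of bounded degree are scarce on K3 surfaces of high degree. To measure this, fix integers $d\geq 1$, $h\geq 2$ and put
\[
\sr_p(h,d):=\max_X\ \#\{\text{smooth rational curves of degree $d$ on $X$}\},
\]
where $X$ runs through the smooth K3 surfaces of degree $2h$ over an algebraically closed field of characteristic $p$. The choice of the field is immaterial, because the surfaces together with a given number of such curves are parametrised by a scheme of finite type over the prime field.

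Miyaoka \cite{Miyaoka} proved that $\sr_0(h,d)\leq 24$ for $h>50d^2$ and raised the question of sharpness. For complex lines it was answered by Degtyarev \cite{degt}. Rams and Sch\"utt \cite{RS-24} extended the bound to all $p\neq 2,3$. For large $h$ they also obtained the bounds $\sr_2\leq 40$ and $\sr_3\leq 30$, which quasi-elliptic surfaces attain for infinitely many pairs $(h,d)$. In \cite[Theorem~1.1]{RS} they showed that $\sr_p(h,d)\geq 24$ for $d\geq 2$ under three hypotheses:
\begin{equation}\label{eq:RS}
p\neq 2,3,\qquad h\geq 2d(2d+3)-2,\qquad d \text{ or } h \text{ is even}.
\end{equation}
The role of the last one was clarified by Degtyarev and Rams \cite{DR}, who computed $\sr_0(h,d)$ for $h\gg d>1$. It equals $24$ if $dh$ is even or $h\equiv d^2 \bmod 3$, and it is $21$ or $22$ otherwise.

This paper deals with the other two hypotheses in \eqref{eq:RS}. Our first result removes the lower bound on $h$ entirely, and the restriction on $p$ unless $p=2$ and $d\leq 3$.

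\begin{theo}\label{thm}
Let $d,h\geq 2$. Then $\sr_p(h,d)\geq 24$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p\neq 2$, and $d$ or $h$ is even;
\item[(ii)] $p=2$ and $d\geq 4$;
\item[(iii)] $p\neq 3$ and $h\leq 4d^2$;
\item[(iv)] $p\nmid 6d$ (for instance $p=0$) and $h\equiv d^2 \bmod 3$.
\end{enumerate}
\end{theo}

In particular, the congruences of \cite{DR} guarantee 24 curves over $\CC$ in every degree. The exceptions $p=2$, $d\leq 3$ are real. This is part of the next two theorems, which give the exact maxima in characteristics $2$ and $3$.

\begin{theo}\label{thm2}
Let $d\geq 2$ and $h>930d^2$. Let $j\geq 0$ be the least integer such that
\begin{equation}\label{eq:j}
d^2-h\equiv \sum_{i=1}^{j} y_i(d+y_i) \mod 2d
\end{equation}
has a solution in integers $0<y_i<d/2$, and $j=\infty$ if there is none. Then
\[
\sr_2(h,d)=\max(40-2j,\,32),
\]
except in the following cases:
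\[
\begin{array}{c|l}
d & \sr_2(h,d)\\ \hline
2 & 24 \text{ for } h\equiv 2 \bmod 4 \text{ and for } h\equiv 1\bmod 6;\\
  & \text{for all other odd $h$: } 22 \text{ if } h\equiv 5,13 \bmod 20, \text{ and } 21 \text{ if not}\\
3 & 24 \text{ for } h\equiv 0,4 \bmod 6;\quad 21 \text{ for } h\equiv 2\bmod 6\\
4 & 30,\ 28,\ 26 \text{ for } h\equiv 7,\ 2,\ 5 \bmod 8, \text{ respectively}\\
5 & 24 \text{ for even } h\\
6 & 30 \text{ for } h\equiv 7 \bmod 12\\
7 & 30 \text{ for } h\equiv 6,10,12 \bmod 14;\quad 28 \text{ for } h\equiv 2,4,8\bmod 14\\
9 & 30 \text{ for } h\equiv 4 \bmod 6;\quad 28 \text{ for } h\equiv 0,6\bmod 18\\
11 & 30 \text{ for } h\equiv 0 \bmod 22\\
15 & 30 \text{ for } h\equiv 4,16 \bmod 30
\end{array}
\]
\end{theo}

For characteristic $3$, put $Q(a,b)=(a^2+ab+b^2)/3$ and consider the following subsets of $\ZZ/3d\ZZ$:
\begin{align*}
\cA&=\{3y^2 : 0<y<d/3\},\\
\cB&=\{Q(a,b)-d^2 : a,b>0,\ a+b<3d,\ a\equiv b \bmod 3\}.
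\end{align*}

\begin{theo}\label{thm3}
Let $d\geq 2$ and $h>930d^2$. Then $\sr_3(h,d)$ is given by the first column that applies in the table
\[
\begin{array}{c|cccccc}
-h-d^2 \text{ lies in} & \{0\} & \cA & \cB & \cA+\cA & \cA+\cB & \ZZ/3d\ZZ\\ \hline
\sr_3(h,d) & 30 & 28 & 27 & 26 & 25 & 24
\end{array}
\]
except in the following cases:
\begin{itemize}
\item for $d=3$ and $h\equiv \pm 3\bmod 18$, it is $22$ if $h\equiv 3 \bmod 5$ and $21$ if not;
\item for $d=5$, it is $22$ if $h\equiv 19\bmod 30$ and $21$ if $h\equiv 1\bmod 30$.
\end{itemize}
\end{theo}

Thus, for large $h$, the bounds $40$ and $30$ of \cite{RS-24} are attained by smooth rational curves of degree $d$ exactly when $h\equiv d^2\bmod 2d$, resp.\ $h\equiv -d^2\bmod 3d$. For conics we obtain the cases missing from \cite[Corollary~1.2]{RS}:

\begin{cor}
Let $h>3720$. The maximal number of conics on a K3 surface of degree $2h$ in characteristic $3$ is $30$ if $h\equiv 2\bmod 6$, $27$ if $h\equiv 5\bmod 6$, and $24$ otherwise. In characteristic $2$ it is $40$ if $4\mid h$, and it is smaller than $24$ exactly when $h\equiv 3,5\bmod 6$.
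\end{cor}

Parts (i), (iii) and (iv) of Theorem~\ref{thm} are proved in Section~\ref{s:24}. Sections~\ref{s:qe} and \ref{s:ell} restrict the fibrations which carry many curves of degree $d$. Section~\ref{s:3} proves Theorem~\ref{thm3}, and Section~\ref{s:2} proves Theorem~\ref{thm2} and Theorem~\ref{thm}(ii). No computer calculations are needed.

\begin{conv}
Base fields are algebraically closed of characteristic $p$. Root lattices are negative-definite. We write $q(x)=-x^2/2$, so that roots are the vectors with $q(x)=1$. The K3 lattice $U^3\oplus E_8^2$ is denoted by $\Lambda$.
\end{conv}

\section{Preliminaries}

\subsection{Polarizations}

A K3 surface of degree $2h$ is a pair $(X,H)$ with $H$ very ample and $H^2=2h$. For $p\neq 2$ the following criterion is due to Saint-Donat \cite{S-D}. Since we need it for $p=2$ as well, we recall the proof by Reider's method (cf.\ \cite{Knutsen}).

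\begin{crit}\label{crit}
Let $H$ be an ample divisor on a K3 surface with $H^2=2h\geq 4$. Assume that no isotropic class has degree $1$ or $2$, and that $H$ is not $2$-divisible if $h=4$. Then $H$ is very ample.
\end{crit}

\begin{proof}
Otherwise $H^1(\cI_Z(H))\neq 0$ for a subscheme $Z$ of length $z\in\{1,2\}$, which we take minimal. Serre's construction gives a vector bundle
\[
0\to\cO\to\cE\to\cI_Z(H)\to 0.
\]
Since $\chi(\cE\otimes\cE^\vee)=8+2h-4z\geq 4$, it is not simple. So it decomposes or has a non-zero nilpotent endomorphism. Either way there is an exact sequence $0\to\cO(A)\to\cE\to\cI_{Z'}(B)\to0$ with $A+B=H$, $A.B\leq 2$ and $A.H\geq B.H$. As $A.H>0$, the map $\cO(A)\to\cI_Z(H)$ is non-zero. Hence $B$ is effective and non-zero, and $0<B.H\leq B^2+2$. By assumption $B^2>0$. The Hodge index theorem gives $2B^2(B.H)\leq B^2H^2\leq (B.H)^2$. This forces $B^2=2$ and $H=2B$, which was excluded.
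\end{proof}

Let $F$ be an isotropic class with $n=H.F>0$. Write any class as $r=aH+bF+c$, with $c$ orthogonal to $H$ and $F$. Then
\begin{equation}\label{eq:hodge}
a=\frac{r.F}{n},\qquad 0\leq q(c)=q(r)+a\,(r.H-ha).
\end{equation}

\subsection{Genus one fibrations}

Our reference for fibrations is \cite{SS}. Let $F$ be the fibre class of a genus one fibration on a K3 surface $X$, with or without section. Its \emph{frame} is the even negative-definite lattice $W=F^\perp/\ZZ F$. In each fibre $F_t$ we choose a simple component and call it the identity component. The other components form a basis of simple roots of a root lattice $R_t$, and $R=\bigoplus R_t$ contains all roots of $W$. In particular,
\begin{equation}\label{eq:noroots}
q(x)\geq 2\quad\text{for all } x\in W\setminus R.
\end{equation}
The Weyl vector $\varrho=\sum\varrho_t\in R^\vee$ has product $1$ with each simple root. We shall use the values
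\begin{equation}\label{eq:weyl}
\begin{array}{c|ccccc}
R_t & A_m & D_m & E_6&E_7&E_8\\ \hline
q(\varrho_t) & m(m+1)(m+2)/24 & (1^2+\dots+(m-1)^2)/2 & 39 & 399/4 & 310
\end{array}
\end{equation}
If there is a section $O$, we let it determine the identity components, and $\NS(X)=U\oplus W$. Conversely, every decomposition $\NS(X)\cong U\oplus W$, with any choice of simple roots in $W$, arises in this way up to isometry (cf.\ \cite[\S 2.1]{Shimada}).

\begin{lemm}\label{lem:constr}
Assume that there is a section $O$. Let $n\geq 3$ and $w\in W$ be such that $nO+w$ has positive degree on all fibre components. If
\[
h\equiv -q(w)\bmod n\quad\text{and}\quad h>n^2,
\]
then $X$ has a model of degree $2h$ in which the fibre components have these degrees.
\end{lemm}

\begin{proof}
Put $H=n(O+F)+mF+w$ with $nm=h+q(w)$, so that $H^2=2h$. If $r$ is a smooth rational curve with $r.F>0$ and $r.H\leq 0$, then \eqref{eq:hodge} gives
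\begin{equation}\label{eq:ample}
h\leq \frac{(1-q(c))\,n^2}{(r.F)^2}\leq n^2.
\end{equation}
Hence $H$ is ample. An isotropic class $r$ of degree $1$ or $2$ is not a multiple of $F$, so $r.F\neq0$, and \eqref{eq:hodge} would give $h\leq 2n$. Thus Criterion~\ref{crit} applies.
\end{proof}

Given $(X,H)$, let $\Gamma$ be the set of smooth rational curves of degree $d$, viewed as a graph. The \emph{weight} of a fibre, or of an extended Dynkin diagram, is the sum of the multiplicities. We call a fibre \emph{full} if all its components belong to $\Gamma$. The next lemma is an effective form of a principle from \cite{degt} and \cite[Theorem~1.1(ii)]{RS-24}.

\begin{lemm}\label{lem:red}
If $h>930d^2$ and $\#\Gamma\geq 22$, then $\Gamma$ consists of fibre components of a genus one fibration with at least two full fibres.
\end{lemm}

\begin{proof}
The Hodge index theorem gives $C.C'\leq 2$ for $C,C'\in\Gamma$. Since $\rk\NS(X)\leq 22$, the graph $\Gamma$ is not negative-definite, so it contains an extended Dynkin diagram. Take one of minimal weight $\mu$. It supports a fibre $F$ of a genus one fibration.

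Suppose that $C.F>0$ for some $C\in\Gamma$. Then \eqref{eq:hodge} gives $h\leq\mu(\mu+1)d^2$, so $\mu>30$. As $F$ has at most 21 components, its type is $\IK_k^*$ with $k\geq 13$. But then $C$ and at most eight components of $F$ span a graph which contains $\tilde D_4$ or $\tilde E_8$, possibly with additional edges. This graph is not negative-definite. So it contains an extended Dynkin diagram with at most nine vertices, hence of weight at most $30$, a contradiction.

Thus $\Gamma$ consists of fibre components. If there are $s$ full fibres, then $\#\Gamma\leq s+\rk R\leq s+20$.
\end{proof}

\subsection{N\'eron--Severi lattices in positive characteristic}\label{ss:ss}

We use the following results of Artin, Rudakov--Shafarevich and Shioda (see \cite{Artin}, \cite{RuS} and the summary in \cite[\S 2.3]{Shimada}). For each prime $p$ and $1\leq\sigma\leq 10$ there is a unique even $p$-elementary lattice $\Lambda_{p,\sigma}$ of signature $(1,21)$ and determinant $-p^{2\sigma}$, where for $p=2$ one requires all dual vectors to have integral square. These are exactly the N\'eron--Severi lattices of the K3 surfaces of Picard number $22$, which we call supersingular. A K3 surface with a genus one fibration is either supersingular, or it has finite height and Picard number at most $20$.

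Let $F$ be a fibre class on a supersingular K3 surface. Then
\[
\NS(X)=U(\iota)\oplus W,\qquad \iota\in\{1,p\},
\]
where $U(\iota)$ has an isotropic basis $E,F$. This is clear if $F.\NS(X)=\ZZ$. Otherwise $F/p\in\NS(X)^\vee$. Since $\NS(X)^\vee(p)$ is even, we can then find an isotropic $x\in\NS(X)^\vee$ with $x.F=1$, and we take $E=px$. Now write $H=(n/\iota)E+mF+w$ with $w\in W$. Then
\begin{equation}\label{eq:w}
h\equiv -q(w)\quad\text{and}\quad w.\Theta\equiv H.\Theta \mod n
\end{equation}
for every fibre component $\Theta$.

For a lattice $N$, let $l_p(N)$ be the dimension of the radical of $N/pN$. The following proposition adapts deformation arguments from \cite[Appendix~A]{LO} and \cite{LM}.

\begin{prop}\label{prop:real}
Let $N$ be a primitive hyperbolic sublattice of $\Lambda$ of rank $r\geq5$. If $p>0$, assume that $r+l_p(N)\leq 19$. Then $N$ is the N\'eron--Severi lattice of a K3 surface over some field of characteristic $p$.
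\end{prop}

\begin{proof}
For $p=0$ this follows from the surjectivity of the period map. Let $p>0$ and $l=l_p(N)$.

We first embed $N$ primitively into $\Lambda_{p,1}$. At a prime $\ell\neq p$ the lattices $\Lambda_{p,1}$ and $\Lambda$ are isometric, being even and unimodular with the same rank and determinant. Over $\ZZ_p$, the lattice $N$ is the sum of a unimodular lattice $L$ of rank $r-l$ and a lattice of rank $l$. So it embeds primitively into $L\oplus U^l$. The latter has rank $r+l<20$ and therefore embeds into the unimodular summand of rank $20$ of $\Lambda_{p,1}\otimes\ZZ_p$. By the theorems of Hasse--Minkowski and Witt, $N$ embeds primitively into a lattice in the genus of $\Lambda_{p,1}$, that is, into $\Lambda_{p,1}$.

Take $X_0$ with $\NS(X_0)\cong\Lambda_{p,1}$. After an isometry, $N$ contains a big and nef class. Quasi-polarized K3 surfaces of a given degree form a Deligne--Mumford stack of finite type over $\ZZ$ \cite[Proposition~2.1]{Maulik}, and each line bundle imposes one equation on the 20-dimensional deformation space \cite{Deligne}. Hence $X_0$ lies in an irreducible algebraic family in characteristic $p$, with at least $20-r$ moduli, over which $N$ extends. Its geometric generic member $X$ satisfies $N\subset\NS(X)\subset\NS(X_0)$.

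Let $c$ be the dimension of the span of the Chern classes in $H^1(X,\Omega^1)$. The deformations of $X$ preserving $\NS(X)$ have a tangent space of dimension $20-c$. All of $\NS(X)$ is defined over a generically finite cover of the family, so $c\leq r$.

Suppose that $\NS(X)\cong\Lambda_{p,\sigma}$. Comparing the ranks of the forms modulo $p$ gives $22-2\sigma\geq r-l$. The span of $\NS(X)$ has colength $\sigma$ in the unimodular lattice $H^2_{\rm cris}$. So its image in $F^1H^2_{\rm dR}$ has dimension at least $22-\sigma$, and
\[
c\geq 21-\sigma\geq 10+(r-l)/2>r,
\]
a contradiction. Thus $X$ has finite height. Then $c=\rk\NS(X)$ by \cite[Proposition~10.3]{GK}, and primitivity gives $\NS(X)=N$.
\end{proof}

\section{24 curves in all degrees}\label{s:24}

As in \cite{degt} and \cite{DR}, we work with the lattice spanned by the curves and the polarization. Let $N$ be the N\'eron--Severi lattice of a K3 surface. Let $H\in N\setminus 2N$ have square $2h\geq 4$, and let $\Sigma$ be a set of roots of degree $d$. Suppose that
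\begin{enumerate}
\item[(a)] no root has degree $0$;
\item[(b)] $r.C\geq0$ for all $C\in\Sigma$ and all roots $r$ with $0<r.H<d$;
\item[(c)] no isotropic vector has degree $1$ or $2$.
\end{enumerate}
By (a), we may assume after an isometry that $H$ is ample. By (c), it is very ample. Each $C\in\Sigma$ is effective and has a component $r$ with $r.C<0$. This is a smooth rational curve, and $r=C$ by (b). Hence $\sr_p(h,d)\geq\#\Sigma$.

\subsection{Proof of Theorem \ref{thm}(i)}

We use the twelve fibres of type $\IK_2$ from \cite{RS-24} and \cite{RS}, but we dispense with the sections.

Let $P$ be the overlattice of $A_1^{12}=\bigoplus\ZZ\alpha_i$ generated by $(\alpha_1+\dots+\alpha_8)/2$ and $(\alpha_5+\dots+\alpha_{12})/2$. Its only roots are the $\pm\alpha_i$. Its dual consists of the vectors $\sum g_i\alpha_i/2$ with $g_i\in\ZZ$ for which the three blocks of four consecutive $g_i$ have sums of equal parity. Let $T=T_0(2)$, where $T_0=U^2\oplus\langle-1\rangle^4$ has the form $\langle\ ,\,\rangle$.

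Both $P$ and $T$ are 2-elementary of length $8$, both discriminant forms take non-integral values, and the signatures add up to $-16$. So the discriminant forms are anti-isometric \cite[\S 3.6]{Nikulin}. We glue $P$ to $T$ and add $U=\ZZ E+\ZZ F$ to obtain $\Lambda$. The class of $\chi=\sum\alpha_i/2$ is characterised by $x.\chi\equiv x^2\bmod\ZZ$ for all $x\in P^\vee$. Hence it is glued to $v/2$ exactly when $v$ is a characteristic vector of $T_0$.

If $d$ is odd and $h$ is even, take
\[
v=(2,\,h+3d^2+1;\ 0,0;\ 1,1,1,1)\in T_0,\qquad H=2dE-d\chi+v/2.
\]
Here $v$ is primitive and characteristic, and $\langle v,v\rangle=4(h+3d^2)$.

If $d$ is even, choose $\gamma=\sum g_i\alpha_i/2$ with $g_i\in\{0,1\}$ and block sums
\[
(2,2,0),\ (3,1,1),\ (2,2,2),\ (1,1,1)\quad\text{for}\quad h\equiv0,1,2,3\bmod 4,
\]
respectively. Every vector in $\gamma+\ZZ\chi+P$ has at least three non-integral coordinates. Therefore $\gamma$ is glued to some $v_0/2$, where $v_0$ is neither characteristic nor in $2T_0$, and $\langle v_0,v_0\rangle\equiv h\bmod4$. The function $x\mapsto\langle v_0,x\rangle+\langle x,x\rangle$ takes both parities and has non-zero gradient modulo $2$. By Hensel's lemma, $\langle v,v\rangle=h$ has a 2-adic solution $v=v_0+2x$. At odd primes it has a primitive solution in $U$. So there is $v\in v_0+2T_0$, divisible by no prime factor of $d$, with $\langle v,v\rangle\equiv h\bmod 2d$. Put
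\[
H=2dE+mF-d\chi+v,\qquad 2dm=h+3d^2-\langle v,v\rangle.
\]

In both cases $H\in\Lambda$ satisfies $H^2=2h$, $H.F=2d$ and $H.\alpha_i=d$. Let $N$ be the primitive closure of the span of $H$, $F$ and the $\alpha_i$. It is hyperbolic of rank $14$, and $l_p(N)\leq2$ for odd $p$. So Proposition~\ref{prop:real} applies. Put $\beta_i=\alpha_i-F/2$, and let $\Sigma$ consist of the 24 roots $F/2\pm\beta_i$.

Let $r=aH+bF+\sum c_i\beta_i\in N$ and $\delta=r.H$. The component of $r$ in $T\otimes\QQ$ lies in $T^\vee=T/2$, and $2da=r.F\in\ZZ$. This gives $a\in\ZZ$ for odd $d$, and $2a\in\ZZ$ for even $d$. If $a=\pm1/2$, then $\sum c_i\alpha_i\in\gamma+\ZZ\chi+P$, so at least three of the $c_i$ lie in $\frac12+\ZZ$. In particular $H\notin 2N$. Formula \eqref{eq:hodge} reads
\begin{equation}\label{eq:12}
\textstyle\sum c_i^2=q(r)+a(\delta-ha).
\end{equation}

Let $r$ be a root with $0\leq\delta<d$. Then $a\neq0$, because the roots $\pm\alpha_i+kF$ in $F^\perp$ have degree an odd multiple of $d$. If $a\delta\leq0$, then $\sum c_i^2\leq1-2a^2$, which is impossible both for $|a|\geq 1$ and for $|a|=1/2$. This proves (a) and leaves $a>0$. If $r.(F/2\pm\beta_i)=ad\mp2c_i\leq-1$, then $c_i^2\geq(ad+1)^2/4\geq ad$. Now \eqref{eq:12} gives
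\[
\textstyle\sum_{k\neq i}c_k^2\leq 1-a-2a^2.
\]
The right-hand side is negative for $a\geq1$ and zero for $a=1/2$. Both are impossible, so (b) holds.

Let $r$ be isotropic with $\delta\in\{1,2\}$. It is not a multiple of $F$, so $a>0$ by \eqref{eq:12}. For $a=1/2$ we would get $\sum c_i^2\leq1/2$. For $a\geq1$ we get $a=1$, $h=\delta=2$ and all $c_i=0$, so that $r=H-F/d\notin\Lambda$. This proves (c). \qed

\begin{rem}
By \eqref{eq:12}, a root of degree $d$ with $a\neq0$ forces $h\leq 2d+4$. For $h>2d+4$ these surfaces therefore contain exactly 24 smooth rational curves of degree $d$.
\end{rem}

\subsection{Proof of Theorem \ref{thm}(iii)}

Here the 24 curves will not be fibre components of a single fibration. Let $q(v)=6$, and let $W_0$ be the overlattice of $A_2^6\oplus\ZZ v$ given by the glue vectors
\[
\gamma_1=(1,1,1,1,1,1),\qquad\gamma_2=(1,1,2,2,0,0)+v/3,
\]
with entries in $A_2^\vee/A_2=\ZZ/3\ZZ$. The cosets $\pm\gamma_1$ and $\pm\gamma_2+i\gamma_1$ of $A_2^6$ have minimum $q=2$, and the remaining non-trivial cosets have larger minimum. So $W_0$ is even with root sublattice $A_2^6$.

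The lattice $N_0=U\oplus W_0$ has rank $15$ and determinant $108$. It embeds primitively into $\Lambda$ by \cite[Corollary~1.12.3]{Nikulin}, so it is the N\'eron--Severi lattice of a complex elliptic K3 surface. The cosets $i\gamma_1$ and $\gamma_2+i\gamma_1$ give six disjoint sections $S_1,\dots,S_6$. Each of the 18 components of reducible fibres meets exactly two of them. Let $\Sigma$ be the set of these $6+18$ curves. It generates $N_0$. The class
\[
H_0=2F+\tfrac12(S_1+\dots+S_6)\in N_0^\vee
\]
has square $9$. It has degree $1$ on the curves of $\Sigma$ and degree at least $2$ on every other irreducible curve. Hence $|y.H_0|\geq1$ for all roots $y\in N_0$, and $|y.H_0|\geq2$ for all non-zero isotropic $y\in N_0$.

Now let $2\leq h\leq4d^2$. Adjoin to $N_0$ a new basis vector $H$ with $H^2=2h$ and $H.y=d\,H_0.y$ for $y\in N_0$. The resulting even lattice $N$ is hyperbolic of rank $16$, since $H-dH_0$ is orthogonal to $N_0$ and has negative square. We have $l_3(N)\leq4$, and $l_\ell(N)\leq3$ for all other primes $\ell$. So $N$ embeds primitively into $\Lambda$, and Proposition~\ref{prop:real} applies for $p\neq3$.

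It remains to check (a)--(c). Put $\tau=1-2h/(9d^2)\geq1/9$. As $\tau h$ is concave in $h$, its values at $h=2$ and $h=4d^2$ show that $\tau h\geq16/9$. Let $r=aH+y$ with $a\in\ZZ$ and $y\in N_0$. Put $\delta=r.H=2ha+d\,y.H_0$, and let $y'$ be the component of $y$ orthogonal to $H_0$. For $C\in\Sigma$ put $C'=C-H_0/9$, so that $q(C')=19/18$. Substitution gives
\begin{equation}\label{eq:hyp}
q(y')=q(r)+\frac{\delta^2}{18d^2}+\tau a(\delta-ha),\qquad
r.C=\tau ad+\frac{\delta}{9d}+y'.C'.
\end{equation}

Let $r$ be a root with $0\leq\delta<d$. Then $a\neq0$, as otherwise $|\delta|\geq d$. If $a\delta\leq0$, then $q(y')\leq19/18-16/9<0$, which is absurd. This proves (a) and leaves $a>0$. With $z=\tau ad$ we have $q(y')\leq z-1/2$. If $r.C\leq-1$, the Cauchy--Schwarz inequality gives
\[
(1+z)^2\leq(y'.C')^2\leq4q(y')q(C')\leq5(z-1/2).
\]
This has no real solution, so (b) holds.

Let $r$ be isotropic with $\delta\in\{1,2\}$. The integer $a(\delta-ha)$ is not positive, and $\delta^2/(18d^2)<\tau$. So this integer vanishes by \eqref{eq:hyp}. Thus $a=0$, or $a=1$ and $h=\delta=2$. In both cases $y$ is isotropic with $0<d\,|y.H_0|\leq2$, which is impossible. \qed

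\subsection{Proof of Theorem \ref{thm}(iv)}\label{ss:8I3}

By (iii) we may assume that $h>4d^2$. We use eight fibres with three components, as in \cite[\S 6.1]{RS} and \cite{DR}. Let $M$ be the overlattice of $A_2^8$ given by the glue vectors $(1,1,1,1,1,1,0,0)$ and $(0,0,1,1,2,2,1,1)$. It has no new roots. It is 3-elementary of length $4$ and signature $-16$, so it glues to $U(3)^2$, and adding $U$ gives $\Lambda$.

Since $h\equiv d^2\bmod3$ and $p\nmid d$, there is $k>3$ with $p\nmid k$ and $-h\equiv8d^2+3k\bmod3d$. Take a primitive $v\in U(3)^2$ with $q(v)=3k$, and let $W$ be the primitive closure of $M\oplus\ZZ v$. As $q(v/3)>1$, its root sublattice is $A_2^8$. The lattice $U\oplus W$ has rank $19$ and determinant not divisible by $p$, so Proposition~\ref{prop:real} applies.

We follow the proof of Lemma~\ref{lem:constr} with $n=3d$ and $w=d\varrho+v$. All 24 components of reducible fibres have degree $d$, and $h>2n$. If $r.F\geq2$, then \eqref{eq:ample} gives $h\leq9d^2/4$. Let $r$ be a section. For each reducible fibre the classes $\Theta-F/3$ span a copy of $A_2$ orthogonal to $H$ and $F$, and the projection of $r$ to it has $q=1/9$. So $q(c)\geq8/9$, and \eqref{eq:ample} gives $h\leq d^2$. Both bounds contradict $h>4d^2$, so $H$ is very ample. \qed

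\section{Quasi-elliptic fibrations}\label{s:qe}

In this section and the next, $p\in\{2,3\}$ and $(X,H)$ is as in Lemma~\ref{lem:red}. In particular $\#\Gamma\geq22$. We write $s\geq2$ for the number of full fibres and $\mu$ for their common weight, so that $n=H.F=\mu d$. The set of curves of $\Gamma$ in $F_t$ is denoted by $\Gamma_t$.

Assume here that the fibration is quasi-elliptic. Then $\rk R=20$ and $X$ is supersingular. For $p=3$ the reducible fibres have types $\IV,\IV^*,\II^*$, of weights $3,12,30$. For $p=2$ they have types $\III,\IK^*_{2k},\III^*,\II^*$, of weights $2,4k+6,18,30$ (see \cite{RuS}). We call $\rk R_t-\#\Gamma_t\geq 0$ the \emph{deficit} of a fibre which is not full. The deficits add up to
\begin{equation}\label{eq:deficit}
20+s-\#\Gamma\leq s-2.
\end{equation}

We have $pR^\vee\subset R$. If $p=3$, then $\varrho\in R$. If $p=2$, then
\begin{equation}\label{eq:char}
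\lambda.\varrho\equiv\lambda^2\bmod\ZZ\quad\text{for all }\lambda\in R^\vee,
\end{equation}
as one checks for each fibre type. Since the vectors of $W^\vee$ have integral square, $\varrho\in W$ in this case too.

Let $\xi=\sum\xi_t\in R^\vee$ be the vector with $\xi.\Theta=H.\Theta$ for all non-identity components $\Theta$. We call $H$ \emph{balanced} if $\xi\in d\varrho+R$.

\begin{lemm}\label{lem:xi}
One has $\xi\in W$ and $h\equiv-q(\xi)\bmod n/p$. If $H$ is balanced, the congruence holds modulo $n$.
\end{lemm}

\begin{proof}
By \eqref{eq:w}, $w=\xi+n\lambda$ with $\lambda\in R^\vee$. As $p\mid n$, we get $\xi\in W$. Moreover,
\[
q(w)-q(\xi)=-n\left(\xi.\lambda+\tfrac n2\lambda^2\right)\equiv-n\,(\xi-d\varrho).\lambda\mod n.
\]
For $p=3$ this holds because $3q(\lambda)\in\ZZ$ and $\varrho\in R$. For $p=2$ it follows from \eqref{eq:char} and $n/2\equiv d\bmod2$. The product $(\xi-d\varrho).\lambda$ lies in $\frac1p\ZZ$, and it is an integer in the balanced case.
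\end{proof}

The vector $\xi-d\varrho\in W$ vanishes at the full fibres. If $H$ is not balanced, then by \eqref{eq:noroots} the minima of $q$ on its classes in $R_t^\vee/R_t$ add up to at least $2$. These minima are at most
\begin{equation}\label{eq:minima}
\tfrac16\rk R_t\ \ (p=3),\qquad \tfrac14\ \ (p=2,\ \text{type }\III),\qquad\tfrac18\rk R_t\ \ (p=2,\ \text{other types}).
\end{equation}

\begin{lemm}\label{lem:qe3}
Let $p=3$. Then $H$ is balanced. If $\mu>3$, then $\#\Gamma\leq23$, and $d$ or $h$ is even.
\end{lemm}

\begin{proof}
If $H$ is not balanced, the fibres which are not full have total rank at least $12$. For $\mu=3$ each of them has $\#\Gamma_t\leq\frac12\rk R_t$, so $\#\Gamma\leq18$. For $\mu>3$ there is no room for two full fibres. Hence $H$ is balanced.

Let $\mu>3$. The full fibres are $3\,\IV^*$, $2\,\IV^*$ or $2\,\II^*$, so $\#\Gamma\leq23$. For $\mu=12$, a fibre of type $\IV^*$ or $\II^*$ which is not full has positive deficit. So by \eqref{eq:deficit} the other reducible fibres are $\IV$, $4\,\IV$ or $2\,\IV$, respectively, and each contains a curve of $\Gamma$. Taking this curve as a non-identity component, we find $q(\xi_t)=Q(d,d+3y)=d^2+3y(d+y)$ for some $y\in\ZZ$. If $d$ is odd, this number is odd. Then \eqref{eq:weyl} shows that $q(\xi)$ is even in all three cases. As $n$ is even, so is $h$.
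\end{proof}

Now let $p=2$. Consider a fibre of type $\IK_0^*$ whose simple components have degrees $x_0,\dots,x_3$, with $x_0$ belonging to the identity component. These components give an orthogonal basis of $D_4\otimes\QQ$, so
\begin{equation}\label{eq:D4}
q(\xi_t)=\tfrac14\left((n-x_0)^2+x_1^2+x_2^2+x_3^2\right).
\end{equation}
The condition $\xi_t\in d\varrho_t+R_t=D_4$ says that the $x_i$ have equal parity. For type $\III$ it says that the components have degree $\equiv d\bmod2$.

\begin{lemm}\label{lem:unbal}
Let $p=2$ and $\mu=2$, and assume that $H$ is not balanced. Then $\#\Gamma\leq24$. If $d=2$, then $h$ is even. If $d=3$, then $h\not\equiv2\bmod3$.
\end{lemm}

\begin{proof}
Let $a$ be the number of fibres of type $\III$ which are not full. Let $b$ be the total rank of the fibres of other types. Each of the latter has rank at least $4$ and contains at most one curve of $\Gamma$. By \eqref{eq:minima}, $2a+b\geq16$, so
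\[
22\leq\#\Gamma\leq2(20-a-b)+b/4\leq24-3b/4.
\]
Hence $b=0$ and $a\in\{8,9\}$. Let $x_1,\dots,x_{20}$ be the degrees of the non-identity components. Since $W$ is even, exactly eight of them are $\not\equiv d\bmod2$. By Lemma~\ref{lem:xi}, $-h\equiv\frac14\sum x_i^2\bmod d$. For $d=2$ this number is even, and for $d=3$ it is congruent to $a$ modulo $3$.
\end{proof}

\begin{lemm}\label{lem:qe2}
Let $p=2$ and $\mu>2$. Then $\#\Gamma\leq25$, and equality implies $h\equiv d^2\bmod6d$. If $d=3$, then $h$ is odd. If $d=2$ and $h$ is odd, then either $h\equiv1\bmod3$, or $\#\Gamma=22$ and $h\equiv5,13\bmod20$.
\end{lemm}

\begin{proof}
Full fibres have rank at least $4$, so $s\leq5$ and $\#\Gamma\leq25$. Equality means five full fibres of type $\IK_0^*$, and then $-h\equiv35d^2\bmod6d$. For the other claims we distinguish three cases.

\emph{Case $s=2$.} All deficits vanish. A fibre of type $\III^*$ or $\II^*$ which is not full would force $\mu\geq18$ and thus $\rk R\geq21$. So in each reducible fibre which is not full, the only component outside $\Gamma$ has multiplicity $1$ or $2$. If it is simple, we take it as the identity component. If it is double, its degree is $\equiv d\bmod2d$, because all weights are $\equiv2\bmod4$. Thus $\xi=d(\varrho+2\lambda)$ with $\lambda\in R^\vee$, and \eqref{eq:char} gives $q(\xi)\equiv d^2q(\varrho)\bmod2$. By \eqref{eq:weyl}, $q(\varrho_t)\equiv\frac14\rk R_t\bmod2$ for each fibre, so $q(\varrho)$ is odd. Hence $h\equiv d\bmod2$.

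If $s\geq3$, then $\mu=10$ or $\mu=6$, and the fibres which are not full have total rank at most $8$. An unbalanced $H$ would need eight fibres of type $\III$ of deficit $1$, contrary to \eqref{eq:deficit}. So $H$ is balanced.

\emph{Case $s\geq 3$, $\mu=10$.} The reducible fibres are $3\,\IK_2^*+2\,\III$, and one of the last two contains a curve of $\Gamma$. If a component of the other one has degree $x$, then $x\equiv d\bmod 2$ and
\[
-h\equiv(331d^2+x^2)/4\mod10d.
\]
For $d=3$ this is odd. For $d=2$ it is odd only if $x\in\{4,8,12,16\}$, and then $\#\Gamma=22$ and $h\equiv5,13\bmod20$.

\emph{Case $s\geq 3$, $\mu=6$.} A fibre of rank at least $6$ contains at most four curves of $\Gamma$ and forces $s=3$, contrary to \eqref{eq:deficit}. So only the types $\III$ and $\IK_0^*$ occur. By \eqref{eq:deficit}, each $\IK_0^*$ contains two curves of $\Gamma$, hence a simple component of degree $d$. Let $x_1,\dots,x_{20}$ be the degrees of the smaller component of each $\III$ and of all simple components of each $\IK_0^*$. Then all $x_i\equiv d\bmod2$, and \eqref{eq:D4} gives $-h\equiv\frac14\sum x_i^2\bmod6d$. For $d=3$ this is odd.

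Let $d=2$. An $\IK_0^*$ which is not full has simple components of degrees $4,2,2,2$ and deficit $1$. The configuration $4\,\IK_0^*+4\,\III$ does not occur, since $\varrho+R$ would contain a root outside $R$. Together with \eqref{eq:deficit}, this shows that at most one $x_i$ differs from $2$. So $-h\equiv19+z^2\bmod12$ with $0<z\leq 3$. If $h$ is odd, then $z=2$ and $h\equiv1\bmod3$.
\end{proof}

\section{Elliptic fibrations}\label{s:ell}

We keep the notation of Section~\ref{s:qe}, but now assume that the general fibre is smooth. Our goal is the following statement.

\begin{prop}\label{prop:ell}
One has $\#\Gamma\leq24$. Moreover:
\begin{enumerate}
\item if $p=3$ and $d,h$ are odd, then $\#\Gamma=22$ and $h\equiv2d^2\bmod5$;
\item if $p=2$, $d\in\{2,3\}$ and $h\not\equiv d\bmod2$, then $h\equiv d^2\bmod3$.
\end{enumerate}
\end{prop}

\subsection{The singular fibres}

There are no multiple fibres, so $X$ is isomorphic to its Jacobian $J$ \'etale locally over $\PP^1$. The frames of $X$ and $J$ are isometric. Indeed, by Raynaud's description of the N\'eron model \cite[\S\S 9.5, 9.6]{BLR} and Tsen's theorem, both consist of the pairs $(\lambda,P)\in R^\vee\times\MW(J)$ with the same image in the group of components $R^\vee/R$. The square of such a pair is $\lambda^2$ minus the height of $P$.

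Let $m_t$ be the number of components of a singular fibre and $f_t$ its conductor exponent. Thus $f_t=1$ for multiplicative fibres, $f_t=2$ for tame additive fibres, and $f_t\geq3$ for wild ones. By Tate's algorithm, the tame additive types are $\IV,\IV^*$ for $p=2$, and $\III,\IK_k^*,\III^*$ for $p=3$ (cf.\ \cite{SSc}). By Ogg's formula the discriminant vanishes to order $\delta_t=m_t+f_t-1$, and $\sum\delta_t=24$. Put $\varepsilon_t=\delta_t-\#\Gamma_t$. Then
\begin{equation}\label{eq:eps}
\textstyle\sum\varepsilon_t=24-\#\Gamma\leq2,
\end{equation}
where $\varepsilon_t=f_t-1$ for full fibres and $\varepsilon_t\geq f_t$ for the other singular fibres. In particular $\#\Gamma\leq24$.

If there is a wild fibre, then it is full with $f_t=3$, and all other singular fibres are full of type $\IK_\mu$. So $\mu$ divides $22-m_t$. Going through Kodaira's list leaves
\begin{equation}\label{eq:wild}
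\III+10\,\IK_2\quad\text{and}\quad\IK_1^*+2\,\IK_8,\qquad\text{both with }p=2.
\end{equation}
If some additive fibre is not full, then it is tame, all but one of its components are in $\Gamma$, and all other singular fibres are full of type $\IK_\mu$.

\begin{lemm}\label{lem:frob}
\begin{enumerate}
\item If the fibration is semi-stable, the number of fibres $\IK_m$ with $p\nmid m$ is zero or at least $6$.
\item If there is a multiplicative fibre and $p$ divides all $\delta_t$, then $J$ is the Frobenius pull-back of an elliptic surface $Y$ with the same conductor. Each fibre $\IK_m$ of $J$ comes from a fibre $\IK_{m/p}$ of $Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take a minimal Weierstrass equation. We have $c_4=b_2^2$. Moreover $\Delta=b_4^3-b_2^2b_8$ for $p=3$, while $\Delta=b_2^2b_8+b_6^2+b_2b_4b_6$ and $b_2=a_1^2$ for $p=2$. In both cases $b_2$ divides the derivative $\Delta'$.

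(1) Suppose there are between one and five such fibres, and put one of them at $\infty$. Then $b_2$ has degree $4$ and is prime to $\Delta$. It divides the numerator of $\Delta'/\Delta$, which has degree at most $3$. Hence $\Delta'=0$, and the fibre at $\infty$ is the only one with $p\nmid m$. This contradicts $\sum\delta_t=24$.

(2) The invariant $j=b_2^6/\Delta$ is a non-constant $p$-th power. So $J$ is a quadratic twist of a Frobenius pull-back, and twisting commutes with this pull-back. The generic fibres of $J$ and $Y$ are isogenous, so they have the same conductor.
\end{proof}

Part (2) does not use that $J$ is a K3 surface, so it can be iterated. Recall also that the discriminant of $Y$ has degree divisible by $12$.

\subsection{Two congruences}

Over $\CC$, obstructions of the following kind were derived from discriminant forms in \cite{degt} and \cite{DR}. We argue in $V_\ell=H^2_{\text{\'et}}(X,\ZZ_\ell(1))/\ell$ for a prime $\ell\neq p$. This quadratic space contains $\NS(X)/\ell$. Since $X$ lifts to characteristic zero \cite{Deligne}, it is isometric to $\Lambda/\ell\Lambda$, a sum of eleven hyperbolic planes.

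\begin{lemm}\label{lem:arf}
Let $p=3$, $d$ odd and $\mu$ even. Then $h$ is even.
\end{lemm}

\begin{proof}
The graph $\Gamma$ is bipartite. In a multiplicative fibre, or a full fibre of type $\III$, $\IK_k^*$ or $\III^*$, one finds at least $\#\Gamma_t/2$ disjoint curves of $\Gamma$ which omit a simple component. There is at most one further singular fibre, and in it one finds at least $(\#\Gamma_t-1)/2$ such curves. So $\Gamma$ contains disjoint curves $C_1,\dots,C_{11}$, all of which may be taken to be non-identity components.

If the sum of $k>0$ of them lies in $2\NS(X)+\ZZ F$, then $k=8$, by \eqref{eq:noroots} and the evenness of $W$. There is at most one such subset, because two of them would have a symmetric difference of size at most $6$. Hence $F$ and the $C_i$ span a subspace of $V_2$ of dimension at least $11$. The quadratic form $x\mapsto x^2/2+H.x$ vanishes on this subspace, so its Arf invariant is zero. On the other hand, this invariant differs from that of $x^2/2$, which is zero, by $H^2/2=h$.
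\end{proof}

\begin{lemm}\label{lem:odd}
Let $(\ell,k)$ be $(3,7)$, $(5,4)$ or $(7,3)$, with $\ell\neq p$. Assume that $\mu=\ell$ and $s\geq k$. Fix $k$ full fibres, and let $K$ be the root lattice spanned by any $22-k\ell$ further curves of $\Gamma$. Then either $\ell=3$ and $h\equiv d^2\bmod3$, or $\ell=5$, $K=A_1^2$ and $h\equiv2d^2\bmod5$.
\end{lemm}

\begin{proof}
For each of the $k$ fibres, number the components cyclically and form the divisor $\sum i\Theta_i$. These divisors and $F$ span a totally isotropic subspace $I\subset V_\ell$, orthogonal to $H$ and to $\Gamma$.

A relation among these divisors modulo $F$ gives a non-trivial class in $W/R$. Each fibre contributes at most $(\ell^2-1)/8\ell$ to the minimum of $q$ on this class. By \eqref{eq:noroots}, the relation involves at least $6$, $4$ or $3$ fibres, respectively. So the relations form a space of dimension at most $1$, and $\dim I^\perp/I\leq22-2k$.

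The curves $\Theta_1,\dots,\Theta_{\ell-2}$ of these fibres and the further curves span $A_{\ell-2}^k\oplus K$, of rank $22-2k$ and determinant prime to $\ell$. Therefore they form a basis of $I^\perp/I$, which is a sum of $11-k$ hyperbolic planes. Comparing determinants, we see that $-|\det K|$ is a square modulo $\ell$. This excludes $\ell=7$, and it excludes $K=A_2$ for $\ell=5$.

Finally, the image of $H$ in $I^\perp/I$ is $d$ times the Weyl vector of this basis. By \eqref{eq:weyl}, $h\equiv-2d^2\bmod3$, resp.\ $2h\equiv-21d^2\bmod5$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ell}(1)}

By Lemma~\ref{lem:arf}, $\mu$ is odd. There are no wild fibres by \eqref{eq:wild}, so the full fibres have type $\IK_\mu$.

Suppose that there is an additive fibre. It satisfies $s\mu+\delta_t=24$ and $\delta_t-2=\#\Gamma_t<\mu$. This leaves
\[
3\,\IK_7+\III,\qquad7\,\IK_3+\III,\qquad2\,\IK_9+\IK_0^*.
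\]
Lemma~\ref{lem:odd} excludes the first configuration. To the others we apply Lemma~\ref{lem:frob}(2) once, resp.\ twice. We obtain a surface with $7\,\IK_1$, resp.\ $2\,\IK_1$, and one tame additive fibre of potentially good reduction, which has $\delta_t\in\{3,6,9\}$. The degree of its discriminant is not divisible by $3$, a contradiction.

So the fibration is semi-stable. Not all $\delta_t$ are divisible by $3$, since otherwise $Y$ would have a discriminant of degree $8$. At most two singular fibres are not full. Hence Lemma~\ref{lem:frob}(1) gives $3\nmid\mu$ and $s\geq4$, that is, $\mu=5$ and $s=4$. By Lemma~\ref{lem:odd}, $h\equiv2d^2\bmod5$. If $\#\Gamma>22$, the remaining fibre would be an $\IK_4$ with three curves of $\Gamma$, and we could take $K=A_2$. Thus $\#\Gamma=22$. \qed

\subsection{Proof of Proposition \ref{prop:ell}(2)}

We show that $h\equiv d^2\bmod3$ if $\mu$ is odd, and that $h\equiv d\bmod2$ if $\mu$ is even.

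\subsubsection*{Step 1: odd weight}
Let $\mu=3$. A fibre which is not full contains at most two curves of $\Gamma$, and two only if it has at least four components. So $\#\Gamma_t\leq\varepsilon_t$ for these fibres. By \eqref{eq:eps}, $s\geq7$, and Lemma~\ref{lem:odd} applies.

Let $\mu\geq5$ be odd. In the semi-stable case, Lemma~\ref{lem:frob}(1) leaves only $4\,\IK_5+\IK_3+\IK_1$. Otherwise there is one fibre $\IV$ or $\IV^*$, so $s\mu\in\{20,16\}$, which leaves $4\,\IK_5+\IV$. In both cases $K=A_2$, contradicting Lemma~\ref{lem:odd}.

\subsubsection*{Step 2: even weight, with an additive fibre}
Suppose first that this fibre is not full. If it has type $\IV$, Lemma~\ref{lem:frob}(2) gives a surface $Y$ with discriminant of degree $10+4$ or $10+8$, which is impossible. If it has type $\IV^*$, then $s\mu=16$, so $\mu\leq8$. But its six curves in $\Gamma$ have total multiplicity at least $9$.

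So all additive fibres are full. By \eqref{eq:eps}, the tame case leaves only $\IV^*+\IK_{12}+\IK_4$, with three components of $\IK_4$ in $\Gamma$. We take the fourth as identity component. The wild cases are listed in \eqref{eq:wild}. For them, $J$ is a Frobenius pull-back, and the kernel of the Verschiebung is a section $P$ of order $2$. It meets the middle component of each multiplicative fibre, because the multiplicative group has no point of order $2$. Since $P$ has height zero, its correction terms add up to $4+2(P.O)$. For $\III+10\,\IK_2$ they add up to $5$ or $11/2$, which is impossible. For $\IK_1^*+2\,\IK_8$ it follows that $P$ meets the identity component of $\IK_1^*$. Its class in $R^\vee/R$ is then that of $\varrho$, so $\varrho\in W$.

Two cases remain, $R=E_6\oplus A_{11}\oplus A_3$ with $\mu=12$, and $R=D_5\oplus A_7^2$ with $\mu=8$. In both $\rk\NS(X)\geq21$, so $X$ is supersingular. As $nR^\vee\subset R$, the vector in \eqref{eq:w} has the form
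\[
w=d(\varrho+\mu\lambda)+v,\qquad\lambda\in R^\vee,\quad v\in W\cap R^\perp.
\]
In the first case $v=0$. In the second, $W\cap R^\perp$ has rank one, and $|\det R|$ and $\det W$ are squares. So $-v^2$ is an even square and $q(v)$ is even. In both cases $\mu\,\varrho.\lambda$ and $\mu^2q(\lambda)$ are even, while $q(\varrho)=113$, resp.\ $57$. Hence $h\equiv d\bmod2$.

\subsubsection*{Step 3: even weight, semi-stable}
At most two $\delta_t$ are odd. By Lemma~\ref{lem:frob}, none is, and $J$ is the Frobenius pull-back of a rational elliptic surface $Y$. More precisely, $J$ resolves twelve ordinary double points, which lie above the nodes of the fibres of $Y$. The exceptional curves are alternate components of the singular fibres of $J$. The frame $E_8$ of $Y$ pulls back to a copy of $E_8(2)$ in $W$ which is orthogonal to them. In particular $X$ is supersingular.

Choose in each singular fibre of $X$ either of the two sets of alternate components, and let $\alpha_1,\dots,\alpha_{12}\in W$ be their classes. Up to signs, all choices are conjugate under the Weyl group. So the orthogonal complement of the $\alpha_i$ contains $E_8(2)$ with finite index. It contains no roots, as $R$ has no root orthogonal to all $\alpha_i$. Every non-zero class of $E_8/2E_8$ contains a vector of square $-2$ or $-4$, so every proper even overlattice of $E_8(2)$ contains a root. Hence the complement equals $E_8(2)$.

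The vectors of $W^\vee$ and of $E_8(2)^\vee$ have integral square. Therefore $\sum x.\alpha_i$ is even for all $x\in W^\vee$, that is, $\frac12\sum\alpha_i\in W$. Put $x_i=w.\alpha_i$, with $w$ as in \eqref{eq:w}. Then $\sum x_i$ is even. If all $x_i$ have the same parity, then $w+\frac12\sum x_i\alpha_i\in E_8(2)$, and so
\begin{equation}\label{eq:par}
h\equiv\textstyle\frac14\sum x_i^2\mod2.
\end{equation}
If the twelve curves can be chosen in $\Gamma$, then $x_i\equiv d\bmod2d$, and \eqref{eq:par} gives $h\equiv d\bmod2$.

Otherwise some fibre $\IK_m$ has two components outside $\Gamma$, one in each set, and all other singular fibres are full. From $\rk R=23-s\leq20$ we get $\mu\in\{2,4,6\}$. So $\mu$ divides $m=24-s\mu$, and $m-2<\mu$ gives $m=\mu$. The two components thus have degrees $d\pm y$ with $0<y<d$. As $\sum x_i$ is even, so is $y$. Hence $d=3$, all $x_i$ are odd, and $h$ is odd by \eqref{eq:par}. \qed

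\section{Characteristic 3}\label{s:3}

\subsection{Ten fibres of type IV}\label{ss:10IV}

Consider a balanced polarization with $n=3d$ on a quasi-elliptic fibration with ten fibres of type $\IV$. The degrees $a,b,3d-a-b$ in a fibre are congruent modulo $3$, and $q(\xi_t)=Q(a,b)$. By Lemma~\ref{lem:xi},
\begin{equation}\label{eq:10IV}
-h-d^2\equiv\textstyle\sum_t e_t\mod3d,\qquad\text{where } e_t=q(\xi_t)-d^2\in\cB.
\end{equation}
There are three kinds of fibres:
\begin{itemize}
\item full fibres, with $e_t=0$ and $\#\Gamma_t=3$;
\item fibres with degrees $d,d+3y,d-3y$ and $y>0$, with $e_t\equiv3y^2\in\cA$ and $\#\Gamma_t=1$;
\item all others, with $\#\Gamma_t=0$.
\end{itemize}
Conversely, $U\oplus A_2^{10}\cong\Lambda_{3,5}$. So by Lemma~\ref{lem:constr}, every choice of such degrees satisfying \eqref{eq:10IV} occurs when $h>9d^2$.

\begin{lemm}\label{lem:BB}
If $d\geq7$ is odd, then $\cB+\cB=\ZZ/3d\ZZ$.
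\end{lemm}

\begin{proof}
Identify $A_2$ with the set of integer triples $(a,b,c)$ with $a+b+c=0$ and $a\equiv b\bmod3$, so that $q=Q(a,b)$. Call a triple \emph{regular} modulo an integer if none of its entries is divisible by this integer. The Weyl group and the translations by $3d\,A_2$ preserve $q$ modulo $3d$, and they move any triple which is regular modulo $3d$ into the alcove $a,b>0$, $a+b<3d$. So for each $m$ we have to solve $q(w_1)+q(w_2)\equiv m\bmod3d$ with $w_1,w_2$ regular modulo $3d$.

The equation is solvable over each $\ZZ_\ell$, since $q$ represents all units for $\ell\neq3$ and all of $3^k(1+3\ZZ_3)$ for $\ell=3$. By the Chinese remainder theorem it remains to ensure regularity. At least one of the following cases applies.

\emph{A prime $\ell\geq7$ divides $d$.} Modulo $\ell$, each non-zero value of $q$ is taken $\ell\pm1$ times. On the non-zero triples which are not regular, $q$ only takes the values $3x^2\neq0$, each six times. So regular triples represent all non-zero residues if $\ell\geq11$, and $0,1,2,4$ if $\ell=7$. Thus there is a regular solution modulo $\ell$, and it lifts by Hensel's lemma.

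\emph{$25$ divides $d$.} Take a $5$-adic solution in which both $q(w_i)$ are units. At most one entry of $w_i$, say $a$, is divisible by $5$. By Hensel's lemma we can replace it by $5$ and adjust $b$ so as to keep $q(w_i)$.

\emph{$9$ divides $d$.} Let $3^k$ be the exact power of $3$ in $3d$, so $k\geq3$. A triple with $3\nmid a$ is regular modulo $3^k$. If $3\mid a$, adding multiples of $u=3^{k-1}(1,1,-2)$ does not change $q$ modulo $3^k$. This produces a regular triple unless the entries are congruent to $0$ and $\pm3^{k-1}$. In that case $q\equiv0\bmod 3^k$, and we use $u$ itself.

\emph{$d=15$.} Modulo $9$, the values of $q$ are $0,1,3,4,7$, and each is taken at a triple with at most one zero entry. Modulo $5$ we take $w_i\neq0$, again with at most one zero entry. A cyclic permutation modulo $5$ puts the two zeros in different places.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

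If a quasi-elliptic fibration with $\mu=3$ has a fibre of type $\IV^*$ or $\II^*$, then this fibre contains at most two curves of $\Gamma$, and $\#\Gamma\leq23$. In view of Lemmas~\ref{lem:red}, \ref{lem:qe3} and Proposition~\ref{prop:ell}, more than 24 curves occur only in the situation of \S\ref{ss:10IV}. This gives the first five columns of the table, and the upper bound $24$ otherwise. There are at least 24 curves for even $dh$ by Theorem~\ref{thm}(i), and for $-h-d^2\in\cB+\cB$ by \S\ref{ss:10IV}. By Lemma~\ref{lem:BB}, it remains to treat $d\in\{3,5\}$ with $h$ odd.

For these $d$, a fibre of degree $3d\leq15$ cannot have type $\II^*$. If it has type $\IV^*$, then it contains no curve of degree $d$, and $\#\Gamma\leq 21$. So $\#\Gamma\geq22$ occurs only as in \S\ref{ss:10IV} or as in Proposition~\ref{prop:ell}(1).

Let $d=3$. Then $\cA=\emptyset$ and $\cB=\{0,1,4,7\}\subset\ZZ/9\ZZ$. The set $\cB+\cB$ misses exactly $3$ and $6$, which correspond to $h\equiv\pm3\bmod18$. Both lie in $\cB+\cB+\cB$, so the maximum in \S\ref{ss:10IV} is $21$. An elliptic fibration gives at most 22 curves, and 22 only if $h\equiv3\bmod5$. To attain this, take
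\[
y^2+(1-t)xy-ty=x^3-tx^2,\qquad\Delta=t^5(t^2-11t-1),
\]
and apply the quadratic base change branched at the two fibres of type $\IK_1$. This gives a K3 surface with $4\,\IK_5+2\,\IK_2$. Let $n=15$, and let $w\in R$ be $3\varrho_t$ on each $A_4$ and $12\varrho_t$ on each $A_1$. Then $q(w)=252$, and Lemma~\ref{lem:constr} gives 22 twisted cubics for $h\equiv3\bmod15$.

Let $d=5$. Then $\cA=\{3\}$ and $\cB=\{0,3,6,9,12,11,14\}\subset\ZZ/15\ZZ$. The set $\cB+\cB$ misses exactly $1$ and $4$, which correspond to $h\equiv19$ and $h\equiv1\bmod30$. As $5\nmid h$, elliptic fibrations do not contribute. Modulo $3$ we see that \eqref{eq:10IV} needs at least two fibres with $e_t\in\{11,14\}$. These contain no curve of $\Gamma$, and their terms add up to $7$, $10$ or $13$. So $\#\Gamma\geq22$ requires exactly one more term, which has to lie in $\cA$. The residue $1\equiv14+14+3$ thus gives $22$, and $4\equiv14+14+6$ gives $21$. \qed

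\section{Characteristic 2}\label{s:2}

By Lemmas~\ref{lem:unbal}, \ref{lem:qe2} and Proposition~\ref{prop:ell}, more than 25 curves occur only for balanced polarizations on quasi-elliptic fibrations with $\mu=2$. We study these first.

\subsection{Balanced polarizations of weight 2}\label{ss:bal}

Define the \emph{term} and the \emph{loss} of a reducible fibre by
\[
e_t=q(\xi_t)-\tfrac14d^2\rk R_t,\qquad L_t=2\rk R_t-\#\Gamma_t.
\]
By Lemma~\ref{lem:xi},
\begin{equation}\label{eq:20III}
d^2-h\equiv\textstyle\sum e_t\bmod2d,\qquad\#\Gamma=40-\sum L_t.
\end{equation}
Note that $y(d+y)$ modulo $2d$ depends only on $|y|$. The fibres which are not full are as follows.
\begin{itemize}
\item Type $\III$ with degrees $d\pm2y$. Here $e_t\equiv y(d+y)$ and $L_t=2$.
\item Type $\IK_0^*$ with simple components of degrees $d+2y_i$. By \eqref{eq:D4}, $e_t\equiv\sum y_i(d+y_i)$. The loss is $7$ if some $y_i=0$, and $8$ otherwise. So it is at least twice the number of non-zero $y_i$.
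\item Type $\IK_0^*$ with simple components of degrees $x_i\not\equiv d\bmod2$, where $\sum x_i<2d$. We call such a fibre \emph{special}. Its loss is $8$, and \eqref{eq:D4} gives
\[
e_t\equiv\textstyle\frac14\sum x_i^2\ \ (d\text{ odd}),\qquad e_t\equiv d+\frac14\sum x_i^2\ \ (d\text{ even}).
\]
\item Fibres of rank at least $6$. They require $d\geq5$ and have $L_t\geq11$. Equality holds only for type $\IK_2^*$ with a component of degree $d$, which requires $d\geq9$.
\end{itemize}
If only the first two kinds occur, then $\#\Gamma\leq40-2j$ with $j$ as in \eqref{eq:j}. Otherwise $\#\Gamma\leq32$. This proves
\begin{equation}\label{eq:upper}
\sr_2(h,d)\leq\max(40-2j,32).
\end{equation}

For the converse, let $R$ be $A_1^{20}$, $A_1^{16}\oplus D_4$ or $D_6^3\oplus A_1^2$, and put $W=R+\ZZ\varrho$. This lattice is even and has no new roots. By \eqref{eq:char}, $U\oplus W\cong\Lambda_{2,\sigma}$ with $\sigma=9,8,3$, respectively (cf.\ \cite[Table~QE]{Shimada}). We apply Lemma~\ref{lem:constr} to the first two lattices. For $h>4d^2$, it realises every solution of \eqref{eq:20III} which uses fibres of type $\III$ and at most one of type $\IK_0^*$. In particular $\sr_2(h,d)\geq40-2j$, and equality holds in \eqref{eq:upper} whenever $j\leq4$.

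This settles $d=2$ with $4\mid h$, where $j=0$. It also settles the case where $d$ and $h$ are odd. There $y(d+y)$ is even and congruent to $y^2$ modulo $d$, and every residue modulo $d$ is a sum of three squares, so $j\leq3$.

For the remaining cases we use the classical theorem of Dubouis (see \cite[Chapter~6]{Grosswald}): the positive integers which are not sums of four positive squares are
\begin{equation}\label{eq:four}
1,\,3,\,5,\,9,\,11,\,17,\,29,\,41\quad\text{and}\quad2\cdot4^k,\ 6\cdot4^k,\ 14\cdot4^k\quad(k\geq0).
\end{equation}

\subsection{Even $d\geq4$}\label{ss:even}

Substituting $z_i=d/2+y_i$, we see that $j\leq4$ if
\[
-h\equiv z_1^2+\dots+z_4^2\bmod2d,\qquad0<z_i<d.
\]
For $d\geq10$, the interval $(d^2-4d,d^2]$ contains two integers congruent to $-h$. Both exceed $41$ and their ratio is less than $4/3$, so one of them is not in \eqref{eq:four}. For $d=8$, the numbers $z=1,\dots,4$ give all squares modulo $16$, and Lagrange's theorem applies. Hence $j\leq4$ for $d\geq8$.

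For $d=6$, the terms in \eqref{eq:j} are $7$ and $4$ modulo $12$. Sums of at most four of them give every residue except $5$, which is a sum of five. A special fibre has $\frac14\sum x_i^2\in\{1,3,5,7,9,13\}$, so its term is not $5$. Thus the maximum for $h\equiv7\bmod12$ is $30$.

For $d=4$, the only term in \eqref{eq:j} is $5$ modulo $8$. So $j\leq7$ is determined by $5j\equiv-h\bmod 8$. A special fibre has term $5$ or $7\equiv3\cdot5$, so it can be replaced by at most three fibres of type $\III$. The maximum is therefore $40-2j\geq26$, as stated in Theorem~\ref{thm2}.

\subsection{Odd $d\geq7$ and even $h$}\label{ss:odd}

Now $\sum e_t$ must be odd, whereas fibres of the first two kinds have even terms. A special fibre with $x_i=2z_i$ has term $\sum z_i^2$, where $z_i>0$ and $\sum z_i<d$. This is odd exactly when $\sum z_i$ is odd. Let $Z_d\subset\ZZ/d\ZZ$ be the set of residues of these odd terms. By \S\ref{ss:bal}, we have:
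\begin{itemize}
\item $\sr_2=32$ if $-h\in Z_d$;
\item otherwise, $\sr_2=30$ if $-h$ lies in $Z_d$ plus a square;
\item otherwise, $\sr_2\leq29$, and $\sr_2\geq28$ if $-h$ lies in $Z_d$ plus two squares.
\end{itemize}

Since $(\sum z_i)^2\leq4\sum z_i^2$, the list \eqref{eq:four} shows that $Z_d$ contains every odd integer in $[43,d^2/4)$. For $d\geq19$ these cover all residues. For smaller $d$ we list the partitions into four parts:
\[
\begin{array}{c|l}
\sum z_i&\sum z_i^2\\ \hline
5&7\\
7&13,15,19\\
9&21,23,25,27,31,39\\
11&31,33,35,37,39,43,45,47,55,67\\
13&43,45,47,49,51,53,55,57,61,63,67,73,75,87,103
\end{array}
\]
For $d=17$, the values $7,39,43,45,\dots,71$ cover all residues. For $d=13$, the first four rows do. Moreover,
\[
Z_7=\{0\},\qquad Z_9=\{1,4,6,7\},
\]
while $Z_{11}$ misses only $0$, and $Z_{15}$ misses only $11$ and $14$. Adding one square gives all missing residues, except for $3,5,6$ modulo $7$ and $0,3$ modulo $9$. These are reached with two squares.

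It remains to exclude 29 curves for $d=9$. This would require a fibre of type $\IK_2^*$ with a simple component of degree $9$, all other reducible fibres being full. Its other components have degree $1$. So its term is $(55-3d^2)/2=-94$, which is even. This proves Theorem~\ref{thm2} for odd $d\geq7$.

\subsection{The cases $d=2,3,5$}\label{ss:small}

We are left with $d=2$ and $4\nmid h$, and with $d\in\{3,5\}$ and $h$ even. Here \eqref{eq:20III} has no solution. Indeed, for $d=2$ all reducible fibres are full. For $d\in\{3,5\}$ all terms are even, since a special fibre has $\sum z_i=4$, and a fibre of type $\IK_2^*$ has $d=5$ and term $(55-3d^2)/2=-10$.

Now Lemmas~\ref{lem:unbal}, \ref{lem:qe2} and Proposition~\ref{prop:ell} give exactly the upper bounds in Theorem~\ref{thm2}. We attain them by applying Lemma~\ref{lem:constr} to the following surfaces.

\subsubsection*{Twenty fibres of type III}
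Let $W$ be generated by $A_1^{20}$, $\varrho$ and half the sum of the first eight roots. It has no new roots, and $U\oplus W\cong\Lambda_{2,8}$. Let $n=2d$, and let $w\in W$ have degrees $0<x_i<2d$ with $x_i\not\equiv d\bmod2$ on the first eight roots, and degree $d$ on the others. This gives 24 curves whenever
\[
-h\equiv3d^2+\tfrac14(x_1^2+\dots+x_8^2)\mod2d.
\]
This covers $h\equiv2\bmod4$ for $d=2$, and $h\equiv4\bmod6$ for $d=3$. For $d=5$ it covers all $h$, as $x_i^2/4$ takes the values $1,4,6,9$ modulo $10$.

\subsubsection*{Eight fibres of type $\IK_3$}
Let $Y$ be the rational elliptic surface given by the Hesse pencil. It has four triangles as singular fibres, and $\MW(Y)$ is finite. The sides of the triangles are the four classes of parallel lines in the affine plane over $\mathbb F_3$ formed by the base points. Let $B\subset Y$ be the strict transform of a general line through one base point, or of a general conic through four base points, no three of them collinear. Then $B$ is a smooth rational bisection with $B^2=0$.

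The line meets two different components of each singular fibre. For the conic, the four points are distributed over the sides as $(2,1,1)$ for two triangles and as $(2,2,0)$ for the other two. In the first case $B$ meets two different components. In the second it meets the third side in two distinct points, because the degenerate conic formed by the other two sides does.

The base change along $B\to\PP^1$ is therefore unramified at the singular fibres and gives a K3 surface with $8\,\IK_3$. The preimage of $B$ splits into two sections $S,S'$. From $(S+S')^2=0$ we get $q(S-S')=4$. The sections meet different components in $k=8$, resp.\ $k=4$, fibres. So the projection of $S-S'$ to $R^\perp$ has $q=4-k/3$. The sum of $S$ and $S'$ in the Mordell--Weil group comes from $Y$ and is torsion. Hence three times the projection of $S$ is a vector $v\in W\cap R^\perp$ with
\[
q(v)=\tfrac94(4-k/3)=3,\ \text{resp.}\ 6.
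\]
Let $n=3d$, and take $w=d\varrho$ or $w=d\varrho+v$. This gives 24 curves for $-h-8d^2\equiv0,3,6\bmod3d$. For $d=2,3$ it covers all $h\equiv d^2\bmod3$.

For $d=3$ we can also choose $w\in R$ such that seven fibres are full and the last has degrees $(1,1,7)$, $(2,2,5)$ or $(1,4,4)$. Then $q(w)\equiv1,4,7\bmod9$, and we obtain 21 curves for all $h\equiv2\bmod3$.

\subsubsection*{22 conics}
Take $R=D_6^3\oplus A_1^2$ and $W$ as in \S\ref{ss:bal}, and $n=20$. Let $w$ agree with $2\varrho$, except that it has degree $4$ or $8$ on the last root. Then $q(w)=335$ or $347$, which gives 22 conics for $h\equiv5,13\bmod20$.

\subsubsection*{21 conics}
The K3 surface
\[
y^2+txy+(t^6+t^3+1)y=x^3,\qquad\Delta=(t^6+t^3+1)^3(t^3+1)^2,
\]
has singular fibres $6\,\IK_3+3\,\IK_2$. With $n=6$ and $w=2\varrho$ we have $q(w)=27$. This gives 21 conics for $h\equiv3\bmod6$.

Finally, let $M\supset A_2^8$ be the lattice from \S\ref{ss:8I3}. In the last copy of $A_2$, with simple roots $\alpha,\alpha'$, take $v=4\alpha+5\alpha'$, so that $q(v)=21$. Let $W$ be the primitive closure of $A_2^7\oplus\ZZ v$ in $M$. Its root sublattice is $A_2^7$. The lattice $U\oplus W$ is primitive in $\Lambda$, with rank $17$ and $l_2=1$, so Proposition~\ref{prop:real} applies. With $n=6$ and $w=2\varrho+v$ we have $q(w)=49$. This gives 21 conics for $h\equiv5\bmod6$, and it completes the proof of Theorem~\ref{thm2}. \qed

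\subsection{Proof of Theorem \ref{thm}(ii)}

For $h\leq4d^2$ this is part (iii). For $d\geq4$, all constructions in this section have $n=2d$ and give at least 24 curves. By Lemma~\ref{lem:constr}, they are valid for all $h>4d^2$. \qed

\section{Concluding Remarks}

\subsection{}
The hypothesis $h>930d^2$ is needed only for Lemma~\ref{lem:red}, and we do not claim that the constant is optimal. The values in Theorem~\ref{thm2} are lower bounds as soon as $h>4d^2$ if $d\geq4$. Those in Theorem~\ref{thm3} are lower bounds as soon as $h>9d^2$ if $d\neq3$.

\subsection{}
For small $h$, Theorem~\ref{thm} gives only a lower bound. Over $\CC$ it leaves open whether 24 curves exist when $d$ and $h$ are odd, $h\not\equiv d^2\bmod3$ and $h>4d^2$. By \cite{DR} the answer is negative for large $h$, and we have not determined where it changes.

\end{document}
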